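\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{exam}{Example}

\newcommand{\cl}{\phi}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\genD}{\operatorname{gen}_D}
\newcommand{\Mi}{\operatorname{Mi}}
\newcommand{\Min}{\texttt{Min}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\prt}{\operatorname{par}}

\title{Computing the $D$-base: optimal time from meet-irreducible elements,\\
polynomial space from implications}
\author{Claude}
\date{Autonomous unpublished manuscript}

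\begin{document}
\maketitle

\begin{abstract}
The $D$-base is a uniquely defined implicational base (IB) of a finite closure system.
Adaricheva, Nourine and Vilmin computed it from meet-irreducible elements in output-quasi-polynomial time, and from an arbitrary IB with polynomial delay and exponential space.

We improve the time of the first algorithm and the space of the second.
From meet-irreducible elements, we compute the $D$-base in time $N^{O(\sqrt{\log N/\log\log N})}$, where $N$ is the size of the input plus the output.
The previous exponent was $O(\log N/\log\log N)$, and the new one is optimal under the Exponential Time Hypothesis.
The bound holds for dualization in every distributive lattice, and extends a recent theorem of Elbassioni, Gajjala and Ray on Boolean lattices.
From an arbitrary IB, we compute the $D$-base in output-polynomial time and polynomial space, and we obtain the same for the minimal keys of a set of functional dependencies.
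The delay of this algorithm is polynomial in join-semidistributive closure systems, which include convex geometries and lower bounded systems.
Polynomial delay together with polynomial space remains open for general IBs.
\end{abstract}

\section{Introduction}

Finite closure systems model functional dependencies, pure Horn formulas and finite lattices.
They are usually too large to be written down, so they are given either by an \emph{implicational base} (IB) or by their \emph{meet-irreducible elements}.
Among the IBs of a given system, the \emph{$D$-base} of Adaricheva, Nation and Rand \cite{ANR} computes closures in one ordered pass, and it can be exponentially smaller than the list of all minimal implications.

The $D$-base can still be exponentially larger than either representation.
Algorithms that list it are therefore measured by their total time as a function of the input and output sizes, by their \emph{delay} between consecutive outputs, and by their working space.
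Adaricheva, Nourine and Vilmin \cite{ANV} gave one algorithm for each representation.
The first reduces the task to dualization in distributive lattices.
With the algorithm of Elbassioni \cite{Elb}, it takes time $N^{O(\log N/\log\log N)}$, where $N$ is the combined size of the input and the output.
The second starts from an IB and has polynomial delay, but it keeps every solution in memory.
This leaves two questions, the second of which is raised in \cite{ANV}.

\begin{ques}\label{q:time}
What is the best possible running time for listing the $D$-base from meet-irreducible elements?
\end{ques}

\begin{ques}\label{q:space}
Given an IB, can the $D$-base be listed with polynomial delay in polynomial space?
\end{ques}

\paragraph{Contributions.}
All our algorithms are deterministic, and closure systems are assumed to be standard (see Section~\ref{sec:prelim}).
Put
\[ \Phi(N)=\sqrt{\log N/\log\log N}. \]
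The next two theorems settle Question~\ref{q:time} under the Exponential Time Hypothesis (ETH), up to the constant in the exponent.

\begin{thm}\label{thm:upper}
The $D$-base of a closure system given by its meet-irreducible elements can be computed in time $N^{O(\Phi(N))}$.
The same bound holds for dualization in distributive lattices.
\end{thm}

\begin{thm}\label{thm:lower}
Under ETH, there is $\delta>0$ such that no algorithm computes the $D$-base from meet-irreducible elements in time $O(N^{\delta\Phi(N)})$.
\end{thm}

The new part is Theorem~\ref{thm:upper}.
Theorem~\ref{thm:lower} only combines the lower bound of Kobayashi, Kurita and Wasa \cite{KKW} with a reduction from \cite{ANV}.

For Question~\ref{q:space}, let $\mu\geq 1$ bound the number of $D$-generators of one element that have the same closure.
The algorithm below does not need to know $\mu$.

\begin{thm}\label{thm:space}
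Fix $\varepsilon>0$.
Given an IB of size $n$, the $D$-base can be listed in space $\poly(n)$ with delay $\mu^{1+\varepsilon}\poly(n)$.
In particular, a $D$-base with $K\geq 1$ implications is listed in polynomial space and in time $K^{2+\varepsilon}\poly(n)$.
\end{thm}

\begin{thm}\label{thm:jsd}
Given an IB of a join-semidistributive closure system, the $D$-base can be listed with polynomial delay in polynomial space.
\end{thm}

Theorem~\ref{thm:jsd} covers convex geometries, acyclic systems and lower bounded systems \cite{AGT,FJN}.
For general IBs we fall short of a full answer to Question~\ref{q:space}: Theorem~\ref{thm:space} removes the exponential space, but its delay depends on $\mu$.
The method also lists minimal keys in output-polynomial time and polynomial space (Corollary~\ref{cor:keys}).

\paragraph{Related work.}
We start with dualization.
In Boolean lattices, the bound $N^{O(\log N/\log\log N)}$ of Fredman and Khachiyan \cite{FK} stood until 2026.
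Kobayashi, Kurita and Wasa \cite{KKW} then ruled out time $N^{o(\Phi(N))}$ under ETH, and Elbassioni, Gajjala and Ray \cite{EGR} achieved time $N^{O(\Phi(N))}$.
We know of no polynomial reduction from the distributive case to the Boolean one, and to our knowledge \cite{Elb} remained the best distributive bound.

The plan of Section~\ref{sec:mi} is that of \cite{EGR}.
We take from that paper the run that follows preferred values whenever it can, the private edges that explain its departures, the completion and grouping arguments, and the two phases of multiplicative weights.
We add a substitute for private edges that works in any poset.
We also use different weight rules: one pool in the first phase, and a halving rule with a covering argument in the second.
This gives a short proof that includes the Boolean case.

We turn to space.
The transitions we use go back to Lucchesi and Osborn \cite{LO}; see \cite{BBCKM,EN} for keys and \cite{ANV} for $D$-generators.
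Traversing the resulting directed graph gives polynomial delay, at the price of storing the visited solutions.
Reverse search \cite{AF} avoids this storage but needs an acyclic parent function.
Conte et al.\ \cite{CGMUV} and Brosse, Limouzy and Mary \cite{BLM} obtain one from canonical paths under additional structural conditions.
We only assume that some path to each solution can be computed.
We build the parent function by contracting cycles, as in Edmonds' branching algorithm \cite{Edm} and its path-growing version \cite{GGST}.
We are not aware of an earlier output-polynomial algorithm in polynomial space for the $D$-base or for minimal keys.

\paragraph{Paper Organization.}
Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:mi} proves Theorems~\ref{thm:upper} and~\ref{thm:lower}, and Section~\ref{sec:ib} proves Theorems~\ref{thm:space} and~\ref{thm:jsd}.
Open questions are collected in Section~\ref{sec:conclusion}.
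One running time analysis is deferred to Appendix~\ref{app:cost}.

\section{Preliminaries}\label{sec:prelim}

Sets are finite and logarithms are in base $2$.
In a poset, an \emph{ideal} is a down-closed set and a \emph{filter} is an up-closed set.
We write $\dn A$ and $\up A$ for the ideal and the filter generated by $A$.

\paragraph{Closure systems.}
A \emph{closure system} on $X$ is a family $\cF$ of subsets of $X$ that contains $X$ and is stable under intersection.
Its members are \emph{closed}, and $\cl(A)$ is the least closed set containing $A$.
The system is \emph{standard} if $\cl(a)\setminus\{a\}$ is closed for all $a\in X$.
In that case, putting $a\leq b$ when $a\in\cl(b)$ defines a partial order on $X$.
We have $\dn a=\cl(a)$, and closed sets are ideals.

The family $\Mi(\cF)$ of \emph{meet-irreducible elements} consists of the closed sets $M\neq X$ that are not the intersection of two larger closed sets.
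The set $\cl(A)$ is the intersection of the members of $\Mi(\cF)$ containing $A$.
An \emph{IB} is a list $\Sigma$ of implications $B\to d$.
Its closed sets are the sets that contain $d$ whenever they contain $B$, for each $B\to d$ in $\Sigma$.
Either representation lets us evaluate $\cl$ in polynomial time.

Write $F\vee F'=\cl(F\cup F')$.
The system is \emph{join-semidistributive} if, for closed sets, $F\vee F_1=F\vee F_2$ implies $F\vee F_1=F\vee(F_1\cap F_2)$.

\paragraph{$D$-generators and the $D$-base.}
A \emph{minimal generator} of $c$ is a minimal set $A$ with $c\in\cl(A)$.
It is a \emph{$D$-generator} if $c\notin\dn A$ and $\dn A$ contains no other minimal generator of $c$.
We denote by $\genD(c)$ the family of $D$-generators of $c$.
The \emph{$D$-base} consists of the implications $a\to c$ with $c<a$, which are found in polynomial time, and of the implications $A\to c$ with $A\in\genD(c)$.

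Let $\cG(c)$ be the family of minimal ideals $I$ with $c\in\cl(I)$.
The following description is implicit in \cite{ANV}.

\begin{lem}\label{lem:ideals}
We have $\dn c\in\cG(c)$, and $I\mapsto\max I$ is a bijection from $\cG(c)\setminus\{\dn c\}$ onto $\genD(c)$.
\end{lem}

\begin{proof}
An ideal properly contained in $\dn c$ lies in the closed set $\cl(c)\setminus\{c\}$.
So $\dn c\in\cG(c)$, and no other member of $\cG(c)$ contains $c$.
Let $I$ be such a member and let $A\subseteq I$ be a minimal generator of $c$.
Then $A$ is an antichain, and $\dn A=I$ by minimality of $I$.
Hence $A=\max I$ is the only minimal generator in $I$, and it is a $D$-generator.
Conversely, let $A\in\genD(c)$.
An ideal $J\subseteq\dn A$ with $c\in\cl(J)$ contains a minimal generator, which must be $A$.
Thus $\dn A\in\cG(c)$.
\end{proof}

For an ideal $J$ with $c\in\cl(J)$, we compute a member $\Min(J)\subseteq J$ of $\cG(c)$ greedily: for each $x\in X$ in a fixed order, replace $J$ by $J\setminus\up x$ if $c$ stays in the closure.

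\section{Finding the $D$-base from meet-irreducible elements in optimal time}\label{sec:mi}

The core of this section is the following problem.

\medskip
\noindent\textsc{Gap}\\
\textbf{Input:} A poset $P$, a family $\cE$ of filters and a family $\cT$ of ideals, with $E\cap T\neq\emptyset$ for all $E\in\cE$, $T\in\cT$.\\
\textbf{Output:} A \emph{gap}, that is, an ideal meeting every $E\in\cE$ and containing no $T\in\cT$, if one exists.

\begin{thm}\label{thm:gap}
\textsc{Gap} can be solved in time $N^{O(\Phi(N))}$, where $N=|P|+|\cE|+|\cT|$.
\end{thm}

We show that if there is a gap, then some gap can be decoded in polynomial time from $O(\Phi(N)\log N)$ bits.
We use the parameters
\[
b=\lceil\log N\rceil+1,\quad t=\bigl\lceil\sqrt{b/\log b}\,\bigr\rceil,\quad h=\lfloor b^{1/7}\rfloor,\quad k=\lceil b/h\rceil,\quad \rho=\frac{2^{-h^2}}{2k}.
\]
Note that $tb=\Theta(\Phi(N)\log N)$.
We assume $h\geq 8$, since otherwise $N$ is bounded and exhaustive search applies.
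The word \emph{dually} refers to reversing the order, exchanging $\cE$ with $\cT$ and $0$ with $1$, and complementing gaps.

For $E\in\cE$, $T\in\cT$ and $x\in P$, define the filter $E^x=\up(E\setminus\up x)$ and the ideal $T^x=\dn(T\setminus\dn x)$.
If $x\notin T$, then no element of $E\cap T$ lies in $\up x$.
This and its dual give
\begin{equation}\label{eq:cross}
x\notin T\ \Longrightarrow\ T\cap E^x\neq\emptyset,
\qquad\qquad
x\notin E\ \Longrightarrow\ E\cap T^x\neq\emptyset.
\end{equation}

\paragraph{Runs and departures.}
A \emph{state} is a pair $(P_1,P_0)$ made of an ideal and a filter that are disjoint.
A \emph{run} starts at $(\emptyset,\emptyset)$.
Each step takes the first element $x\notin P_1\cup P_0$, in a fixed order, and gives it a value.
Value $1$ adds $\dn x$ to $P_1$, and value $0$ adds $\up x$ to $P_0$.
Both choices yield a state.
We identify a step with its element $x$.

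An ideal $T\in\cT$ is \emph{alive} if $T\cap P_0=\emptyset$, and a filter $E\in\cE$ is \emph{alive} if $E\cap P_1=\emptyset$.
So value $0$ kills exactly the alive ideals containing $x$, and value $1$ kills exactly the alive filters containing $x$.

We describe below a rule that names a \emph{preferred} value at each step, as a function of the earlier values.
A step that takes the other value is a \emph{departure}; we call it a $0$-departure or a $1$-departure according to the value taken.

From now on, assume that a gap exists.
A state is \emph{feasible} if some gap contains $P_1$ and avoids $P_0$.
The \emph{reference run} takes the preferred value whenever this leads to a feasible state, and the other value otherwise.
All its states are feasible, so it ends with $P_1$ equal to a gap $G$.
This run is used only in the analysis.

\begin{lem}\label{lem:witness}
Each $1$-departure $x$ of the reference run has a \emph{witness} $E\in\cE$ with $E\cap G\subseteq\up x$.
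It satisfies $E^x\cap G=\emptyset$ and is alive before step $x$.
Dually, each $0$-departure $x$ has a witness $T\in\cT$ with $T\subseteq G\cup\dn x$.
It satisfies $T^x\subseteq G$ and is alive before step $x$.
\end{lem}

\begin{proof}
Let $(P_1,P_0)$ be the state before a $1$-departure $x$.
The ideal $G\setminus\up x$ contains $P_1$ and avoids $P_0\cup\up x$.
It is not a gap, because value $0$ was infeasible.
Being a subset of $G$, it contains no member of $\cT$, so it misses some $E\in\cE$.
In particular $E$ misses $P_1$.
Moreover $E\setminus\up x$ lies in the filter $P\setminus G$, and hence so does $E^x$.
\end{proof}

\paragraph{Completions.}
A \emph{completion} of $(P_1,P_0)$ is an ideal of one of the forms
\[
P\setminus\bigl(P_0\cup E_1^{x_1}\cup\dots\cup E_i^{x_i}\bigr)
\qquad\text{or}\qquad
P_1\cup T_1^{x_1}\cup\dots\cup T_i^{x_i},
\]
with $0\leq i\leq t$, $E_j\in\cE$, $T_j\in\cT$ and $x_j\in P$.
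It is specified by $O(tb)$ bits.
A state is \emph{solved} if one of its completions is a gap.
The last state of the reference run is solved, with $i=0$.

\begin{lem}\label{lem:group}
Let $\sigma$ be an unsolved state of the reference run.
Any set of at most $t$ of its $1$-departures lies in one ideal of $\cT$ that is alive at $\sigma$.
Dually, any set of at most $t$ of its $0$-departures lies in one filter of $\cE$ that is alive at $\sigma$.
\end{lem}

\begin{proof}
Let $\sigma=(P_1,P_0)$, and let $x_1,\dots,x_i$ be $1$-departures with witnesses $E_1,\dots,E_i$.
The completion $P\setminus(P_0\cup\bigcup_j E_j^{x_j})$ contains $G$, so it meets every member of $\cE$.
As it is not a gap, it contains some $T\in\cT$.
This $T$ avoids $P_0$ and every $E_j^{x_j}$.
By \eqref{eq:cross}, it contains every $x_j$.
\end{proof}

Thus $O(b/\log b)$ departures can be described by $O(t)$ members of $\cE\cup\cT$.
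The rule is designed so that all the other departures have a cheaper description.

\paragraph{First phase of the rule.}
Every member of $\cE$ and of $\cT$ starts with weight $1/N$.
At step $x$, let $\alpha$ be the total weight of the alive filters containing $x$, and $\beta$ that of the alive ideals containing $x$.
We prefer $0$ if $\beta\leq\alpha$, and $1$ otherwise.
The step is \emph{heavy} if $\min(\alpha,\beta)\geq\rho$, and \emph{light} otherwise.

Weights change only at departures.
A $1$-departure multiplies the weight of each alive ideal containing $x$ by $2$ if the step is heavy, and by $2^{h^2}$ if it is light.
A $0$-departure does the same to the alive filters containing $x$.
The phase ends as soon as there are $hb$ heavy departures with the same value, or $k$ light departures with the same value.
We call $R$ this set of $hb$ or $k$ departures.

\begin{lem}\label{lem:phase1}
The first phase has fewer than $2k$ light departures, fewer than $2hb$ heavy departures, and at most $2/\rho+2hb$ heavy steps.
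If it ends and $R$ consists of $1$-departures, then each ideal alive at that moment contains at most $|R|/h$ elements of $R$.
The dual holds for $0$-departures.
\end{lem}

\begin{proof}
The first two bounds follow from the stopping condition.
Consider the total weight of the alive sets, which is initially at most $1$.
A step that is not a departure decreases it by $\min(\alpha,\beta)$.
A heavy departure removes $\max(\alpha,\beta)$ and adds $\min(\alpha,\beta)$.
A light departure adds at most $2^{h^2}\rho=1/(2k)$.
So the increases sum to at most $1$, and the total never exceeds $2$.
It also follows that at most $2/\rho$ heavy steps are not departures.

The weight of an alive ideal has grown by a factor of at most $2N\leq 2^b$.
It therefore contains at most $b$ heavy $1$-departures and at most $b/h^2$ light ones.
In both cases this gives at most $|R|/h$ elements of $R$.
\end{proof}

\paragraph{Second phase of the rule.}
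Suppose that $R$ consists of $1$-departures; the other case is treated dually.
Every pair $(E,y)\in\cE\times R$ starts with weight $1$.
The pair \emph{votes} at step $x$ if $x\in E^y$.
We prefer $0$ if the non-voters carry at most a fraction $4/h$ of the total weight, and $1$ otherwise.
A $1$-departure sets the weights of the voters to $0$.
A $0$-departure halves the weights of the non-voters.
This phase lasts until the end of the run.

\begin{lem}\label{lem:phase2}
In this case, the second phase of the reference run has $O(b/\log b)$ departures of value $1$.
Its departures of value $0$ are covered by $O(\log b)$ filters of the form $E^y$, all disjoint from $G$.
\end{lem}

\begin{proof}
For $y\in R$, fix a witness $E_y$ and call $(E_y,y)$ a \emph{true pair}.
As $E_y^y$ is disjoint from $G$, a true pair never votes at a step of value $1$.
Its weight is thus never set to $0$.

Let $x$ be a $0$-departure of the second phase, with witness $T$.
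By Lemma~\ref{lem:witness}, $T$ was alive at the end of the first phase.
By Lemma~\ref{lem:phase1}, it contains at most $|R|/h$ elements of $R$.
For each $y\in R\setminus T$, \eqref{eq:cross} gives some $z\in T\cap E_y^y$.
Then $z\notin G$, so $z\leq x$, and hence $x\in E_y^y$.
Thus all but a fraction $1/h$ of the true pairs vote at $x$.

Let $u$ and $v$ be the numbers of $1$-departures and $0$-departures in this phase.
By averaging, some true pair is halved at most $v/h$ times.
The total weight starts at no more than $N^2\leq 2^{2b}$.
Each $1$-departure multiplies it by at most $4/h$, and each $0$-departure by at most $1-2/h\leq 2^{-2/h}$.
Therefore
\[
2^{-v/h}\leq 2^{2b}\,(4/h)^u\,2^{-2v/h},
\qquad\text{that is,}\qquad
u\log(h/4)+v/h\leq 2b.
\]
So $u=O(b/\log b)$ and $v\leq 2hb$.

Finally, each of the $v$ departures of value $0$ lies in at least half of the filters $E_y^y$.
Some $E_y^y$ therefore covers at least half of any given set of them.
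Choosing greedily, $O(\log(2hb))=O(\log b)$ filters cover them all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
If the initial state is solved, trying its $2^{O(tb)}$ completions finds a gap.
Otherwise, let $\sigma$ be an unsolved state of the reference run whose successor is solved.
We record the following data.
\begin{enumerate}
\item Members of $\cE\cup\cT$, alive at $\sigma$, that cover the light departures before $\sigma$ and the second-phase departures before $\sigma$ having the same value as $R$.
There are $O(b/\log b)$ such departures.
By Lemma~\ref{lem:group}, $O(t)$ sets suffice, which takes $O(tb)$ bits.
\item If the second phase occurs, the $O(\log b)$ sets given by Lemma~\ref{lem:phase2} or its dual.
This takes $O(b\log b)$ bits.
\item The ranks, among the heavy steps, of the heavy departures.
By Lemma~\ref{lem:phase1}, this takes $O(hb\cdot(h^2+\log b))=O(b^{10/7})$ bits.
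\item The number of steps leading to $\sigma$, the value of the next step, and a completion of the next state that is a gap.
This takes $O(tb)$ bits.
\end{enumerate}
The total is $O(tb)$ bits.

To decode, simulate the rule for the recorded number of steps.
Give $x$ value $1$ if it lies in a recorded ideal of item 1 or 2, and value $0$ if it lies in a recorded filter of these items.
Otherwise, depart if the step is heavy and its rank is recorded, and take the preferred value in all other cases.
Then apply item 4.

The recorded ideals avoid the set $P_0$ of $\sigma$, and the recorded filters avoid its set $P_1$.
So they prescribe only correct values before $\sigma$.
Every departure before $\sigma$ is covered by item 1, 2 or 3.
By induction on the steps, the simulation follows the reference run up to $\sigma$, and its result is a gap.

Weights have polynomially many bits, so decoding takes polynomial time.
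The algorithm decodes all $2^{O(tb)}=N^{O(\Phi(N))}$ possible records and tests each result.
If no result is a gap, there is none.
\end{proof}

We can now deduce the first main result.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Dualization in the lattice of ideals of $P$ asks for the minimal ideals contained in no member of a given family of ideals.
Let $\cE$ consist of the complements of the given ideals.
The solutions are the minimal ideals meeting every member of $\cE$.

Let $\cT$ be the family of solutions found so far, initially empty.
Then $(P,\cE,\cT)$ is an instance of \textsc{Gap}.
A missing solution is a gap, and any gap can be shrunk greedily to a missing solution.
So one call to Theorem~\ref{thm:gap} per solution, and a final one, produce all solutions in time $N^{O(\Phi(N))}$.

For the $D$-base, fix $c\in X$.
We have $c\in\cl(I)$ exactly when $I$ lies in no $M\in\Mi(\cF)$ with $c\notin M$.
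Hence $\cG(c)$ is the solution family of a dualization instance on $(X,\leq)$, as observed in \cite{ANV}.
We solve these $|X|$ instances and apply Lemma~\ref{lem:ideals}.
\end{proof}

For the lower bound, recall that ETH asserts the existence of $\delta_0>0$ such that 3-SAT on $\nu$ variables cannot be solved in time $O(2^{\delta_0\nu})$.
Two hypergraphs $\cH,\cL$ are \emph{dual} if the minimal edges of $\cL$ are exactly the minimal transversals of $\cH$.

\begin{thm}[Kobayashi, Kurita and Wasa \cite{KKW}]\label{thm:kkw}
From a 3-CNF on $\nu$ variables, one can build in time $2^{O(\nu^{2/3}(\log\nu)^{1/3})}$ two hypergraphs that fail to be dual exactly when the formula is satisfiable.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\cH,\cL$ be these hypergraphs, on a set $U$, and keep only their minimal edges.
The cases $\cH=\emptyset$ and $\emptyset\in\cH$ are trivial.
Following \cite{ANV}, put $X=U\cup\{d\}$.
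Declare closed the sets containing $d$ and the subsets of $U$ that miss an edge of $\cH$.
This closure system is standard.
Its meet-irreducible elements are the sets $U\setminus E$ for $E\in\cH$, and $X\setminus\{u\}$ for $u\in U$.
Its $D$-base consists of the implications $A\to d$ with $A$ a minimal transversal of $\cH$.

Suppose that some algorithm computes the $D$-base in time $O(N^{\delta\Phi(N)})$.
Run it for as many steps as it would need if its output were $\cL$.
The pair is dual exactly when the algorithm stops within that time with output $\cL$.
Here $\log N=O(\nu^{2/3}(\log\nu)^{1/3})$, so $\Phi(N)\log N\leq C\nu$ for an absolute constant $C$.
We have decided satisfiability in time $2^{C\delta\nu+o(\nu)}$, which contradicts ETH if $\delta<\delta_0/C$.
\end{proof}

\section{Finding the $D$-base from an implicational base in polynomial space}\label{sec:ib}

We first isolate the properties of the solution graph that we need.
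Suppose that an input of size $n$ determines a set $V$ of strings of polynomial length, a \emph{root} $r\in V$, and a transition function $\cN\colon V\to 2^V$.
Suppose also that $V\setminus\{r\}$ is partitioned into \emph{layers}, and that the layers are partially ordered.
An \emph{entry path} of $v\neq r$ is a sequence $v_0,v_1,\dots,v_m=v$ such that:
\begin{itemize}
\item $v_i\in\cN(v_{i-1})$ and $v_i$ lies in the layer of $v$, for $1\leq i\leq m$;
\item $v_0$ is the root or lies in a strictly lower layer.
\end{itemize}

\begin{thm}\label{thm:traversal}
Fix $0<\varepsilon\leq 1$.
Assume that in time $\poly(n)$ one can compute $r$, compute $\cN(v)$, compute an entry path of $v$, and test whether two vertices share a layer.
If every layer has at most $\mu$ vertices, with $\mu\geq 1$, then $V$ can be listed in space $\poly(n)$ with delay $\mu^{1+\varepsilon}\poly(n)$.
\end{thm}

The computed entry path of $v$ is called \emph{the} entry path of $v$.
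No compatibility between the paths of different vertices is required.
Before proving the theorem, we show that it applies to $D$-generators.

\paragraph{The solution graph of an element.}
Fix an IB $\Sigma$ and $c\in X$.
Let $V=\cG(c)$ and $r=\dn c$.
Two other vertices share a layer when they have the same closure, and layers are ordered by inclusion of closures.
For $J\in V$, put
\[
\cN(J)=\bigl\{\Min\bigl(\dn((J\setminus\dn d)\cup B)\bigr) : B\to d\in\Sigma\bigr\}.
\]
This is well defined, since the closure of $(J\setminus\dn d)\cup B$ contains $J$ and hence $c$.

\begin{lem}\label{lem:entry}
An entry path of any $I\in V\setminus\{r\}$ can be computed in polynomial time.
\end{lem}

\begin{proof}
Let $S_0=I$.
While $S_{i-1}$ is not closed, take the first implication $B_i\to d_i$ with $B_i\subseteq S_{i-1}$ and $d_i\notin S_{i-1}$, and put $S_i=S_{i-1}\cup\dn d_i$.
These sets are ideals, and $S_p=\cl(I)$ for some $p\leq|X|$.

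Now let $J_p=\dn c\subseteq S_p$, and for $i=p,\dots,1$ put
\[ J_{i-1}=\Min\bigl(\dn((J_i\setminus\dn d_i)\cup B_i)\bigr)\in\cN(J_i). \]
If $J_i\subseteq S_i$, then $J_{i-1}\subseteq S_{i-1}$.
So $J_0\subseteq I$, and $J_0=I$ by minimality of $I$.
All the $J_i$ lie in $\cl(I)$.
The part of the walk $J_p,\dots,J_0$ that starts at its last vertex outside the layer of $I$ is therefore an entry path.
\end{proof}

It is tempting to take the predecessor of $v$ on its entry path as its parent.
This can create cycles.

\begin{exam}\label{ex:cycle}
Write sets as strings, and let
$\Sigma=\{15\to3,\ 135\to2,\ 25\to4,\ 245\to1,\ 345\to6\}$.
The $D$-generators of $6$ are $345$, $15$ and $25$.
The last two form one layer.
Up to repeated vertices, their entry paths are $345,25,15$ and $345,15,25$.
Each of $15$ and $25$ is the predecessor of the other.
\end{exam}

We repair such cycles in a sequence of levels.
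Short cycles are contracted in memory, and each long cycle is represented by a single vertex at the next level.

\paragraph{Leaders and blocks.}
Let $\ell\geq 1$ be a polynomial bound on the length $m$ of entry paths, and put $s=\lceil(25\ell)^{1/\varepsilon}\rceil$.
Fix a layer $Y$, ordered lexicographically, and identify all vertices outside $Y$ with one symbol $\bot$.
We define idempotent maps $\pi_0,\pi_1,\dots$ on $Y\cup\{\bot\}$, all fixing $\bot$.
The fixed points of $\pi_j$ in $Y$ form the set $L_j$ of \emph{leaders} of level $j$.
The map $\pi_0$ is the identity.

Suppose that $\pi_j$ is defined.
A \emph{token} is a pair $(y,i)$, where $y\in L_j$ has entry path $y_0,\dots,y_m$ and $1\leq i\leq m$.
Its \emph{index} is $i$, its \emph{head} is $\pi_j(y_i)$ and its \emph{tail} is $\pi_j(y_{i-1})$.
A \emph{cluster} is a set $S\subseteq L_j$ together with a token whose head is in $S$ and whose tail is not.
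To \emph{rewind} a token whose head is in $S$, decrease its index as long as its tail is in $S$.
This stops because $\pi_j(y_0)=\bot$, and it makes $S$ a cluster.

Start from the partition of $L_j$ into singletons $\{y\}$, with the tokens obtained by rewinding $(y,m)$.
A cluster \emph{points} to the cluster containing its tail, or to $\bot$.
A \emph{merge} takes a cycle of pointers whose clusters have at most $s$ elements in total, and replaces these clusters by their union.
Among their tokens it keeps the one of least index, breaking ties by $y$, and rewinds it.
The tail of that token lies in the union, so the new index is smaller than the index of every merged cluster.

Distinct pointer cycles are disjoint, and merging one leaves the others unchanged.
Hence any two available merges commute, and all maximal sequences of merges give the same clusters and tokens.
These final clusters are the \emph{blocks} of level $j$.
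Every cycle of blocks has more than $s$ elements.

If $\pi_j(v)=\bot$, put $\pi_{j+1}(v)=\bot$.
Otherwise, follow the pointers from the block of $\pi_j(v)$.
If they lead to $\bot$, put $\pi_{j+1}(v)=\bot$.
If they lead to a cycle, let $\pi_{j+1}(v)$ be the least element in the blocks of that cycle.
Then $\pi_{j+1}$ is idempotent, $L_{j+1}\subseteq L_j$, and $|L_{j+1}|\leq|L_j|/s$.
So the first level $j^*$ with $L_{j^*}=\emptyset$ satisfies $s^{j^*}\leq s\mu$.

The next lemma is proved in Appendix~\ref{app:cost}.

\begin{lem}\label{lem:cost}
For $j\leq j^*$, one can compute $\pi_j(v)$ in time $\mu^{1+\varepsilon}\poly(n)$ and space $\poly(n)$.
The same holds for the block of level $j$ containing a given $y\in L_j$, with its token.
\end{lem}

\paragraph{The parent function.}
Let $v\in Y$, let $j$ be the largest level with $v\in L_j$, and let $S$ be the block of level $j$ containing $v$, with token $(y,i)$.
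Define
\[
\prt(v)=\begin{cases}\min S&\text{if }v\neq\min S,\\ y_{i-1}&\text{if }v=\min S.\end{cases}
\]
Here $y_{i-1}$ is the actual vertex of $V$, also when it lies outside $Y$.
In Example~\ref{ex:cycle}, the singletons $\{15\}$ and $\{25\}$ merge into one block.
We get $\prt(25)=15$ and $\prt(15)=345$.

\begin{lem}\label{lem:tree}
The function $\prt$ defines a spanning tree of $V$ rooted at $r$.
\end{lem}

\begin{proof}
We show by induction on $j$ that the sequence $v,\prt(v),\prt(\prt(v)),\dots$ reaches $\pi_j(v)$, where reaching $\bot$ means leaving $Y$.
This is clear for $j=0$.

Assume it for $j$, and suppose that the sequence has reached a leader $z\in L_j$, in a block $S$.
If $S$ meets $L_{j+1}$, it does so only in $\min S=\pi_{j+1}(z)$, which is $z$ or $\prt(z)$.
Otherwise, the sequence passes through $\min S$ and then through $y_{i-1}$, where $(y,i)$ is the token of $S$.
By induction, it goes on to reach $\pi_j(y_{i-1})$, the tail of $S$.
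So the sequence follows the pointers between blocks until it reaches $\pi_{j+1}(v)$.

Taking $j=j^*$ shows that the sequence leaves $Y$.
It can only do so at the first vertex of an entry path, which is $r$ or lies in a lower layer.
Induction on the layers completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:traversal}]
By Lemma~\ref{lem:cost}, $\prt$ can be evaluated in time $\mu^{1+\varepsilon}\poly(n)$ and polynomial space.

We next find the children of a vertex $u$.
Suppose that $\prt(v)=u$, and let $j$, $S$ and $(y,i)$ be as in the definition of $\prt(v)$.
If $v\neq\min S$, then $S$ contains $u=\pi_j(u)$.
If $v=\min S$, then $S$ contains $\pi_j(y_i)$, and $y_i\in\cN(u)$.
In both cases, $v$ lies in the block of level $j$ of $\pi_j(u')$ for some $u'\in\cN(u)\cup\{u\}$ other than $r$, where $\pi_j$ refers to the layer of $u'$.
We run through all such $u'$, increasing $j$ until $\pi_j(u')=\bot$.
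Blocks have at most $s$ elements, so this gives polynomially many candidates.
We test each of them with $\prt$.

We can thus perform reverse search \cite{AF}, that is, traverse the tree depth-first without a stack.
On returning from a child, we recompute the sorted list of its siblings to find the next one.
We output a vertex at its first visit if its depth is even, and at its last visit otherwise \cite{Uno}.
This needs only the parity of the depth, and leaves a bounded number of moves between two outputs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
We may assume $\varepsilon\leq 1$.
First output the implications $a\to c$ with $c<a$.
Then, for each $c\in X$, list $\cG(c)$ using Lemma~\ref{lem:entry} and Theorem~\ref{thm:traversal}, and output $\max I\to c$ for each $I\neq\dn c$.
By Lemma~\ref{lem:ideals}, this lists the $D$-base without repetition.
A layer corresponds to $D$-generators of $c$ with a common closure, so it has at most $\mu$ vertices.
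The total time follows because we may take $\mu\leq K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jsd}]
It suffices to show that we may take $\mu=1$.
Let $I,J\in\cG(c)$ have the same closure $F$, and let $a$ be maximal in $I$.
The closure of the ideal $I\setminus\{a\}$ misses $c$.
We can therefore choose a maximal closed set $F'$ with $I\setminus\{a\}\subseteq F'\subsetneq F$.
Then $a\notin F'$, and there is some $a'\in J\setminus F'$.
By maximality, $F'\vee\cl(a)=F=F'\vee\cl(a')$.
Join-semidistributivity gives $\cl(a)\cap\cl(a')\not\subseteq F'$.
Since $\cl(a)\setminus\{a\}\subseteq F'$, we get $a\in\cl(a')\subseteq J$.
Hence $I\subseteq J$, and $I=J$ by minimality.
\end{proof}

A \emph{minimal key} of an IB on $X$ is a minimal set with closure $X$.

\begin{cor}\label{cor:keys}
Fix $\varepsilon>0$.
The $K$ minimal keys of any IB of size $n$, standard or not, can be listed in time $K^{2+\varepsilon}\poly(n)$ and space $\poly(n)$.
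\end{cor}

\begin{proof}
Add new elements $z,z',c$.
Insert $z$ and $z'$ into every premise, and add the implication $X\cup\{z,z'\}\to c$.
Now all sets with at most one element are closed, so the system is standard and its order is trivial.
The $D$-generators of $c$ are the sets $A\cup\{z,z'\}$ with $A$ a minimal key of the original IB.
Apply Theorem~\ref{thm:traversal} to $\cG(c)$ alone.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Under ETH, computing the $D$-base from meet-irreducible elements takes time $N^{\Theta(\Phi(N))}$, just like Boolean dualization.
From an IB, output-polynomial time does not require exponential space, and in join-semidistributive systems neither does polynomial delay.
The obstacle to a full answer to Question~\ref{q:space} is the cost of evaluating the parent function inside a large layer.

\begin{ques}
Can the factor $\mu^{1+\varepsilon}$ in Theorem~\ref{thm:space} be removed?
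\end{ques}

The algorithm of Theorem~\ref{thm:upper} puts weights on the solutions already found, and so it has to store them.

\begin{ques}
Can the time bound of Theorem~\ref{thm:upper} be met in space polynomial in the input alone?
\end{ques}

\appendix
\section{Proof of Lemma~\ref{lem:cost}}\label{app:cost}

We evaluate $\pi_{j+1}(v)$ by recursive calls to $\pi_j$.
The first call computes $\pi_j(v)$, and we return $\bot$ if this is $\bot$.
Otherwise, we generate one by one the blocks on the \emph{pointer walk}, which starts at the block of $\pi_j(v)$ and follows the pointers.

\paragraph{Generating the walk.}
We keep a \emph{chain} of disjoint clusters $S_1,\dots,S_p$, with at most $s$ elements in total, in which the tail of $S_i$ lies in $S_{i+1}$ for $i<p$.
Each cluster is built from singletons by merges among its own elements.
So the clusters of the chain occur together in some partition reachable by merges.
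Initially the chain is the singleton cluster $\{\pi_j(v)\}$.
We repeat the following step, where $z$ is the tail of $S_p$.
\begin{itemize}
\item If $z=\bot$, emit $S_1,\dots,S_p$ and stop.
\item If $z\in S_i$, merge $S_i,\dots,S_p$.
\item Otherwise, append $\{z\}$.
If the chain now has $s+1$ elements, emit $S_1$ and remove it.
Then compute the token of $\{z\}$.
\end{itemize}
Tails are stored with their tokens, so only the last cluster of the chain calls $\pi_j$.

We claim that every emitted cluster is a block.
Continue merging from a partition that contains the chain.
The first merge involving $S_i$ also involves the cluster containing its tail.
So a block that properly contains $S_i$ also properly contains $S_{i+1}$, and by induction it contains the rest of the chain.
When the chain has $s+1$ elements, this is impossible for $i=1$, since blocks have at most $s$ elements.
When the last tail is $\bot$, it is impossible for every $i$, since $S_p$ lies on no cycle.
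This proves the claim.

After an emission, the first cluster of the chain contains the tail of the emitted block.
Hence the procedure emits exactly the pointer walk.
The same argument shows that every leader entering the chain lies in a block of that walk.

\paragraph{Counting calls.}
Call the fibres of $\pi_j$ in $Y\cup\{\bot\}$ the \emph{classes} of level $j$.
The \emph{cost} of an evaluation is the number of calls it makes at all levels, counting itself.
Let $f_j(C)$ be the largest cost of evaluating $\pi_j$ on a member of the class $C$, so that $f_0(C)=1$.
Let $C'$ be the class of level $j+1$ containing $v$.
It is a union of classes of level $j$, and by the previous paragraph all our calls have their argument in $C'$.

Consider one stay of a leader $z$ in the chain, from its insertion to its removal.
We count the calls to $\pi_j$ that return $z$.
\begin{itemize}
\item One call causes the insertion.
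\item At most $\ell$ calls are made by the cluster containing $z$, since its index decreases from each call to the next.
\item At most $\ell$ calls are made by later clusters, since each causes a merge that lowers the index of the cluster containing $z$.
\end{itemize}

Now consider a stretch of the procedure that begins at the start or at an emission, ends at an emission, and emits no block twice.
Each leader has at most one stay that ends in this stretch, and at most one that outlasts it.
So it is returned by at most $2(2\ell+1)\leq 6\ell$ calls.
The value $\bot$ is returned at most once.
The stretch therefore costs at most
\[ W=6\ell\sum_{C\subseteq C'}f_j(C), \]
where the sum is over classes of level $j$.
This bounds the cost of finding the first block.
It also bounds the whole procedure if the walk ends at $\bot$.

\paragraph{Detecting the cycle.}
We use Brent's method \cite{Bre}, doubling the cost spent rather than the number of steps.
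Store the first emitted block and the cost $\tau$ spent so far.
At each later emission, stop if the block equals the stored one.
Otherwise, if the cost spent is at least $2\tau$, store the new block and update $\tau$.
When we stop, the blocks emitted since the last storage form the cycle.
Keeping track of their least element gives $\pi_{j+1}(v)$.

Consecutive emissions are separated by cost at most $W$.
So by cost $3W$, we have either stopped or stored a block with $\tau>W$.
Such a block lies on the cycle, because emitting each block of the walk once costs at most $W$.
It is emitted again by cost $\tau+W<2\tau$, hence before it is replaced.
The total cost is thus at most $4W$, and
\[
f_{j+1}(C')\leq 1+24\ell\sum_{C\subseteq C'}f_j(C)\leq 25\ell\sum_{C\subseteq C'}f_j(C).
\]
By induction, $f_j(C)\leq(25\ell)^j|C|$.
For $j\leq j^*$ we have $(25\ell)^j\leq s^{\varepsilon j}\leq(s\mu)^\varepsilon$, and $|C|\leq\mu+1$.
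Each call comes with $\poly(n)$ additional work, which gives the time bound.
The block of a given leader is the first block emitted, and so it obeys the same bound.

Finally, the recursion has depth at most $j^*\leq 1+\log\mu$, which is polynomial in $n$.
Each level stores a chain, one block, one entry path and a few counters.
The space used is therefore polynomial. \qed

\end{document}
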